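\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cM}{\mathcal M}\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}\newcommand{\cT}{\mathcal T}
\newcommand{\J}{\mathcal J}\newcommand{\hJ}{\widehat{\mathcal J}}
\newcommand{\g}{\mathfrak g}\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\one}{\mathbf 1}\newcommand{\Q}{\mathbb Q}\newcommand{\K}{\mathbb K}
\newcommand{\red}{\mathrm{red}}\newcommand{\f}[1]{f^{(#1)}}
\newcommand{\sE}{\mathsf E}\newcommand{\sI}{\mathsf I}\newcommand{\sH}{\mathsf H}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}

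\begin{document}
\title{Classifying knot polynomial identities and the coincidences behind them}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, under unitarity and irrationality hypotheses, an identity between two quantum invariants of knots forces an equivalence of ribbon categories. We use this to list the Lie algebras and roots of unity which yield an identity with a colored Jones polynomial, at all integer levels and all unitarizable fractional levels. The list contains two identities beyond the $G_2$ identity of Morrison, Peters and Snyder. They involve $F_4$ and $E_8$, and come from the $\cD_{18}$ planar algebra.
\end{abstract}
\maketitle

\section{Introduction and background}

This paper asks when a colored Jones polynomial, evaluated at a root of unity, agrees on all knots with a multiple of another quantum group invariant. Morrison, Peters and Snyder \cite{MPS} obtained such identities from the projection $P$ in the $\cD_{2n}$ planar algebras. Their identity for $n=7$ involves $G_2$, and level-rank duality does not account for it. There are further identities of this exceptional kind. We prove that every knot $K$ satisfies
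\begin{align}
\J_{\fsl_2,(16)}(K)\big|_{q=\exp(\frac{2\pi i}{68})}
&=2\,\J_{F_4,\mathbf{26}}(K)\big|_{q=\exp(\frac{3\pi i}{17})}\notag\\
&=2\,\J_{E_8,\mathbf{248}}(K)\big|_{q=\exp(-\frac{2\pi i}{68})}.
\tag{Theorem \ref{thm:18}}
\end{align}
Our main result implies that no exceptional Lie algebra occurs beyond this point, and it applies to all colors, not only the one attached to $P$.

Let $\g$ be a simple Lie algebra, let $q^2$ have order $\ell$, and let $\cC(\g,q)$ be the associated semisimple ribbon category. By an \emph{identity of order $r$} for $(\g,q)$ we mean an equation
\[
\J_{\fsl_2,(m)}(K)\big|_{\zeta}=c\,\J_{\g,V_\lambda}(K)\big|_q\qquad\text{for all knots }K,
\]
where $\zeta^2$ has order $r$, $1\le m\le r-3$, $\lambda$ is in the Weyl alcove, and $c$ is a constant. The $\cD_{2n}$ identities have $r=4n-2$ and $m=2n-2$. \emph{We always assume $r\ge5$ and $r\ne6$}; at the remaining orders the Jones polynomial is a classical invariant. Call a ribbon fusion category \emph{Galois-unitary} if it is a Galois conjugate of a unitary one.

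\begin{thm}\label{thm:main}
Each entry of Table \ref{tab} has an identity of the order shown. Conversely, suppose that $(\g,q)$ has integer level, or that $\cC(\g,q)$ is Galois-unitary. If $(\g,q)$ has an identity of order $r$, then it is listed for $r$ in Table \ref{tab}.
\end{thm}

\begin{table}[ht]
\begin{tabular}{c|l|l}
$r$ & integer level, written $(\g,\text{level})$ & fractional level\\ \hline
any & $(\fsl_2,r-2)$, $(\fsl_{r-2},2)$, $(\fsp_{2r-4},1)$, $(\fso_{r-2},4)$ &\\
even & $(\fso_{r/2-1},3)$ &\\
odd & & $\fso_{r-2}$, $\fsp_{r-3}$, $\ell=r$\\ \hline
$5$, $10$ & $(G_2,1)$, $(F_4,1)$, $(E_6,3)$, $(E_7,2)$ & $G_2$, $\ell=10$; $F_4$, $\ell=15$\\
$7$ & $(\fsp_8,2)$, $(E_6,2)$ &\\
$9$ & $(G_2,2)$ &\\
$11$ & $(F_4,2)$, $(E_8,3)$ & $G_2$, $\ell=11$\\
$12$ & $(\fsp_6,2)$ &\\
$14$ & $(\fsl_3,4)$ &\\
$18$ & $(\fsl_3,6)$, $(\fsl_6,3)$ &\\
$26$ & & $G_2$, $\ell=13$\\
$34$ & $(E_8,4)$ & $F_4$, $\ell=17$
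\end{tabular}
\medskip
\caption{Here $\fso_N$ requires $N\ge5$ and $\fsp_N$ requires $N\ge4$. The lists for $r=5$ and $r=10$ are to be merged.}\label{tab}
\end{table}

For simply laced $\g$ every root of unity has integer level, so the theorem is then unconditional. We do not settle the fractional levels which are not Galois-unitary.

In \cite{MPS} identities are derived from coincidences of categories. Theorem \ref{thm:main} needs the reverse implication, which is the content of Theorem \ref{thm:converse}. The obstacle is that an identity says nothing about links, for which it may well be false. We proceed in three steps:
\begin{itemize}
\item torus knots detect the Galois conjugates of a quantum dimension;
\item after a deequivariantization, a saddle move is a linear combination of cabled knots, so knots determine links;
\item links determine the category.
\end{itemize}
Some hypothesis about integer dimensions is to be expected here. Luo and Tian \cite{LT} give inequivalent integral modular categories with the same invariants of all colored knots and two-component links.

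Many entries of Table \ref{tab} reflect known coincidences. The infinite families are forms of level-rank duality \cite{MPS,OS,ORS,Row}, the row $r=26$ is from \cite{MPS}, and the row $r=18$ is familiar from the conformal embedding of $\mathfrak{su}(2)_{16}\oplus\mathfrak{su}(3)_6$ in $(E_8)_1$. Gannon \cite{Ga} classified the isomorphisms between full fusion rings at integer level. The row $r=34$ has two close precursors. Rowell \cite{Row} showed that its two entries have the same fusion rules, and we use his calculation. Coulembier, Etingof and Ostrik \cite{CEO} found an equivalence $\mathrm{Ver}_{17}(F_4)\cong\mathrm{Ver}^+_{17}(D_8)$ of symmetric categories in characteristic $17$; see also \cite{CEN}. Morrison, Snyder and Thurston \cite{MST} list braided equivalences among exceptional quantum groups which would follow from their quantum sufficiency conjecture; our proofs do not depend on it. As far as we know, Theorem \ref{thm:converse}, the ribbon equivalences of Theorem \ref{thm:18}, and the completeness of the table are new.

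Section \ref{sec:converse} recovers categories from knot invariants. Section \ref{sec:new} proves the identities for $\cD_{18}$ and $\cD_{10}$, and can be read independently. Section \ref{sec:list} proves Theorem \ref{thm:main}.

\subsection{Background and conventions}

\subsubsection{Ribbon categories and their invariants}
We work over $\mathbb C$. Write $d_X$ for the dimension of $X$, $\theta_X$ for the twist of a simple object, and $\langle X\rangle$ for the fusion subcategory generated by $X$. As in \cite{MPS}, $\J_X$ is the writhe-corrected link invariant, with value $d_X$ on the unknot. Let $\hJ_X$ be the restriction of $\J_X/d_X$ to knots. Thus $\J_X$ and $\J_Y$ are proportional on knots exactly when $\hJ_X=\hJ_Y$.

A framed long knot $T$ acts on a simple object $X$ by the scalar $\phi_X(T)=\theta_X^{w(T)}\hJ_X(T)$, which is multiplicative under concatenation. If $Y$ is a simple summand of the image of $X$ under a ribbon functor, then $\phi_Y=\phi_X$ and so $\hJ_Y=\hJ_X$. We use this constantly.

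Dimensions are totally real cyclotomic integers. In a unitary category they are Perron--Frobenius eigenvalues, so $|\sigma(d)|\le d$ for every Galois automorphism $\sigma$. If $\sigma$ fixes a sum of dimensions it therefore fixes each term. Hence in a Galois-unitary category
\begin{equation}\label{eq:field}
\text{every object of $\langle Z\rangle$ has dimension in $\Q(d_Z)$.}
\end{equation}
In particular the objects of integer dimension form a fusion subcategory.

\subsubsection{Deequivariantization}
In a Galois-unitary category $\cC$, transparent simple objects have positive integer dimension and twist $\pm1$. We call $\cC$ \emph{reduced} if $\one$ is the only one with twist $1$. Deequivariantizing by those with twist $1$ gives a reduced Galois-unitary category $\cC^{\red}$ and a dominant ribbon functor $\cC\to\cC^{\red}$ \cite{Br,Mu1}.

Let $\Gamma$ be a group of transparent invertible objects with twist $1$, and let $\Pi\colon\cC\to\cC/\!/\Gamma$ be the deequivariantization. Then
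\begin{equation}\label{eq:deeq}
\Hom(\one,\Pi Z)\cong\bigoplus_{J\in\Gamma}\Hom(J,Z).
\end{equation}
The dual group $\widehat\Gamma$ acts on $\cC/\!/\Gamma$ by ribbon autoequivalences. If $Z$ is simple, the simple summands of $\Pi Z$ form one orbit.

\subsubsection{Quantum groups}
We follow \cite{MPS,Sa1}. Short roots have squared length $2$, the category $\cC(\g,q)$ is the semisimplified category of tilting modules, and $V_\lambda$ has twist $q^{\langle\lambda,\lambda+2\rho\rangle}$. With $D$ the lacing number, the level is $k=\ell/D-h^\vee$. Let $\cA(\g,q)$ be the subcategory of objects with weights in the root lattice. Its self-dual simple objects are symmetrically self-dual.

The invariant $\hJ_{V_\lambda}$ depends only on $q^2$ \cite{Le}. By Galois conjugation, the existence of an identity of order $r$ therefore depends only on $\g$ and $\ell$. At integer level we use the following results.
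\begin{enumerate}
\item[(Q1)] $\cC(\g,e^{\pi i/\ell})$ is unitary \cite{We}. So we may, and do, take all integer level categories to be Galois-unitary.
\item[(Q2)] Except for $(E_8,2)$, the nontrivial invertible objects are the $V_{k\omega_j}$ for which $\alpha_j$ has coefficient $1$ in the highest root \cite{Fu}.
\item[(Q3)] Except at level $2$ in types $B$, $D$, $E_7$ and $E_8$, every proper fusion subcategory of $\cA(\g,q)$ is pointed \cite{Sa2}. In the excepted cases all squares of dimensions of simple objects are integers, apart from $(E_7,2)$, which is the product of a Fibonacci and an Ising category.
\item[(Q4)] At $q=e^{\pi i/\ell}$, the categories $\cA$ for $(\fsl_N,k)$ and $(\fsl_k,N)$ are mirror images, and so are those for $(\fsp_{2s},k)$ and $(\fsp_{2k},s)$ \cite{OS,ORS}.
\end{enumerate}
The mirror image of a unitary category is its complex conjugate.

\subsubsection{The categories $\cS_r$}
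Put $\cS_r=\cA(\fsl_2,e^{\pi i/r})^{\red}$. For odd $r$ this is $\cA$ itself, which is modular with $(r-1)/2$ simple objects. For $4\mid r$ it is again $\cA$, and has one nontrivial transparent simple object $\psi$, with twist $-1$. In both cases the fusion rules are multiplicity free.

For $r=4n-2$ we get the modular category $\frac12\cD_{2n}$ \cite[\S2]{MPS}, with the $n+1$ simple objects $\f0,\f2,\dots,\f{2n-4},P,Q$. Both $V_m$ and $V_{4n-4-m}$ map to $\f m$, and $V_{2n-2}$ maps to $P\oplus Q$. We have $d_P=d_Q=1/(2\sin\frac\pi r)$. The fusion rules are in \cite{MPS0}. The object $P$ is self-dual exactly when $n$ is odd, and then
\begin{equation}\label{eq:PP}
P\otimes P\cong P\oplus\f0\oplus\f4\oplus\dots\oplus\f{2n-6}.
\end{equation}
The category $\cS_{10}$ is the product $\langle P\rangle\boxtimes\langle Q\rangle$ of two Galois conjugates of $\cS_5$. For $r\neq10$ the fusion rules show that
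\begin{equation}\label{eq:gen}
\langle a\otimes a^*\rangle=\cS_r\quad\text{for every noninvertible simple }a\in\cS_r.
\end{equation}
The only invertible objects of $\cS_r$ are $\one$ and, if $4\mid r$, $\psi$. The dimensions in $\cS_r$ generate the field $\K_r=\Q(\cos\frac{2\pi}r)\ne\Q$.

\section{Categories from knot invariants}\label{sec:converse}

Call a simple object $X$ of a Galois-unitary category \emph{tame} if every simple summand of $X\otimes X^*$ with integer dimension is invertible. An invertible summand $J$ of $X\otimes X^*$ satisfies $J\otimes X\cong X$, so its double braiding with $X$ is the scalar $\theta_J^{-1}$. Those with $\theta_J=1$ thus form a group $\Gamma_X$ of transparent objects of $\langle X\rangle$. Choose a simple summand $X_0$ of the image of $X$ in $\langle X\rangle/\!/\Gamma_X$, and put
\[
\cM(X)=\langle X_0\otimes X_0^*\rangle^{\red}.
\]
For example, if $X=V_{2n-2}$ and $r=4n-2$, then $X_0$ is $P$ or $Q$.

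\begin{thm}\label{thm:converse}
Let $X$ and $Y$ be tame objects in two Galois-unitary categories, and suppose that $\hJ_X=\hJ_Y$.
\begin{enumerate}
\item There is a sign $\epsilon$ such that $\J_{X_0}(L)=\epsilon^{\#L}\J_{Y_0}(L)$ for every link $L$.
\item The objects $X_0\otimes X_0^*$ and $Y_0\otimes Y_0^*$ have the same framed link invariants, and $\cM(X)\cong\cM(Y)$ as ribbon categories.
\item If both categories are unitary, there are an invertible object $I$ in a pointed ribbon category and a ribbon equivalence $\langle X_0\boxtimes I\rangle^{\red}\cong\langle Y_0\rangle^{\red}$ which matches the generators.
\end{enumerate}
\end{thm}

The conclusion of (3) in turn implies $\hJ_X=\hJ_Y$. So for tame objects in unitary categories, every identity is explained by Kirby--Melvin symmetry, deequivariantization and an equivalence. The proof follows the three steps from the introduction.

\subsection{Torus knots and dimensions}
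For related Galois symmetries of link invariants, see \cite{GW,BR}.

\begin{lem}\label{lem:torus}
Let $\cC$ be a ribbon fusion category and $\sigma$ a Galois automorphism. There is a framed torus knot $T$ such that $\phi_Z(T)=\sigma(d_Z)/d_Z$ for every simple $Z\in\cC$.
\end{lem}
\begin{proof}
Embedding $\cC$ in its Drinfeld center, we may assume it is modular. The vector space of the torus has a basis $e_i$ indexed by simple objects, with $e_0$ the empty solid torus, and carries a projective representation $\varrho$ of $SL_2(\mathbb Z)$ \cite{Tu}. A simple closed curve $\gamma$ colored by $Z$ acts by an operator $O_Z(\gamma)$, and $O_Z(g\gamma)=\varrho(g)O_Z(\gamma)\varrho(g)^{-1}$. The meridian $\mu$ acts on $e_i$ by $S_{Zi}/S_{0i}$.

Galois symmetry gives a permutation $\hat\sigma$ with $S_{Z,\hat\sigma(0)}/S_{0,\hat\sigma(0)}=\sigma(d_Z)$. By \cite[Theorem II]{DLN}, the image of $\varrho$ contains a signed permutation matrix whose underlying permutation is $\hat\sigma$. So we can choose $g$ with $\varrho(g)^{-1}e_0$ proportional to $e_{\hat\sigma(0)}$. Then $O_Z(g\mu)e_0=\sigma(d_Z)e_0$. Placing the solid torus in $S^3$ in the standard way, the curve $g\mu$ with its surface framing becomes a knot with framed invariant $\sigma(d_Z)$.
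\end{proof}

\begin{cor}\label{cor:dim}
If $\phi_Z\equiv1$ then $d_Z\in\mathbb Z$. If $\hJ_X=\hJ_Y$ then $(d_X/d_Y)^2\in\Q$.
\end{cor}
\begin{proof}
The first claim is immediate. For the second, apply the lemma to the product of the two categories. The ratio $\phi_X(T)/\phi_Y(T)$ is real, and is a power of the root of unity $\theta_X/\theta_Y$. Hence $\sigma(d_X/d_Y)=\pm d_X/d_Y$ for all $\sigma$.
\end{proof}

\subsection{From knots to links}

\begin{prop}\label{prop:links}
Let $X$ and $Y$ be simple objects of ribbon fusion categories with $\hJ_X=\hJ_Y$. Suppose $\phi_Z\not\equiv1$ for every nontrivial simple summand $Z$ of $X\otimes X^*$ or $Y\otimes Y^*$. Then $d_X=\epsilon d_Y$ for a sign $\epsilon$, and $\J_X(L)=\epsilon^{\#L}\J_Y(L)$ for all links $L$.
\end{prop}
\begin{proof}
For each such $Z$ choose $T_Z$ with $\phi_Z(T_Z)\ne1$. In the monoid algebra of framed long knots, expand
\[
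\prod_Z\frac{T_Z-\phi_Z(T_Z)}{1-\phi_Z(T_Z)}=\sum_i a_iT_i .
\]
This element acts by $1$ on $\one$ and by $0$ on each $Z$. Let $T_i'$ be the antiparallel $2$-cable of $T_i$. It has writhe zero, and joins its endpoints in the same way as the identity tangle. If $\sE$ is the cup-cap tangle, then
\begin{equation}\label{eq:saddle}
\sE=d_X\sum_i a_iT_i'\qquad\text{in }\End(X\otimes X^*).
\end{equation}
The same holds for $Y$, with the same $a_i$ and $T_i'$.

A link $L$ with at least two components has a diagram containing a copy of $\sE$ whose arcs lie on different components. Replacing it by $T_i'$ gives a link $L_i$ with one component fewer. By \eqref{eq:saddle},
\[
d_X^{-\#L}\J_X(L)=\sum_i a_i\,d_X^{-\#L_i}\J_X(L_i),
\]
and likewise for $Y$. By induction, $d_X^{-\#L}\J_X(L)=d_Y^{-\#L}\J_Y(L)$ for all $L$.

Finally let $C_i$ be the two-component closure of $T_i'$. The trace of \eqref{eq:saddle} gives $d_X^{-2}=\sum_i a_i\,d_X^{-2}\J_X(C_i)$. The right side is the same for $X$ and $Y$, so $d_X^2=d_Y^2$.
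\end{proof}

\subsection{From links to categories}
The next argument combines the construction of categories from link invariants \cite{TW} with the idea behind the uniqueness of modularization \cite{Br,Mu1}. The category of tangles need not have finitely many simple objects, so we give the details.

\begin{prop}\label{prop:cat}
Let $\cC=\langle A\rangle$ and $\cD=\langle B\rangle$ be reduced Galois-unitary categories, where $A$ and $B$ need not be simple. If $A$ and $B$ give the same invariant of framed oriented links, there is a ribbon equivalence $\cC\cong\cD$ sending $A$ to $B$.
\end{prop}
\begin{proof}
Let $\cT$ be the additive and idempotent completion of the linearized category of framed oriented tangles, modulo the morphisms which are negligible for the common invariant. In a unitary category, the adjoint of the value of a tangle is the value of its reflection, and the trace is positive definite. So a combination of tangles is negligible exactly when its value is zero, and the values span semisimple algebras. Both statements survive Galois conjugation. Thus $\cT$ is semisimple, and we have faithful dominant ribbon functors $\Phi\colon\cT\to\cC$ and $\Psi\colon\cT\to\cD$.

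Let $\cE\subset\cT$ be the symmetric subcategory spanned by the transparent simple objects of twist $1$. Suppose $W\in\cT$ is simple and $\Phi W$ contains $\one$. Then $\theta_W=1$, and a meridian colored by $A$ acts on $W$ by $d_A$. The double braiding of $A$ with $\Phi W$ therefore has the same trace as the identity. After Galois conjugation it is unitary, so it is the identity, and $W\in\cE$. Writing $W_\cE$ for the largest summand of $W$ in $\cE$, we conclude that
\[
\Hom(\one,\Phi W)=\Hom(\one,\Phi W_\cE)\quad\text{for all }W\in\cT,
\]
and likewise for $\Psi$.

Since $\cC$ and $\cD$ are reduced, $\Phi$ and $\Psi$ send $\cE$ to multiples of $\one$, and so define two fiber functors on $\cE$. The tensor isomorphisms between them form a nonempty affine scheme \cite[Theorem 3.2]{DM}. Its coordinate ring has countable dimension, so it has a $\mathbb C$-point. This gives isomorphisms
\[
\alpha_W\colon\Hom(\one,\Phi W)\to\Hom(\one,\Psi W),
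\]
natural in $W\in\cT$, with $\alpha_\one$ the identity and $\alpha(x\otimes y)=\alpha(x)\otimes\alpha(y)$.

By duality we get isomorphisms $\Hom(\Phi W,\Phi W')\cong\Hom(\Psi W,\Psi W')$, which send $\Phi(f)$ to $\Psi(f)$. If two morphisms are written as vectors $x$ and $y$, then their composite and their tensor product are each obtained by applying a morphism of $\cT$ to $x\otimes y$. So $\alpha$ respects both operations. It respects braidings and twists, since these come from $\cT$. Passing to idempotent completions gives the equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Let $Z_0\subset X_0\otimes X_0^*$ be simple with $\phi_{Z_0}\equiv1$. It is a summand of the image of a simple $Z\subset X\otimes X^*$, and $\phi_Z\equiv1$. So $\theta_Z=1$, and $Z$ is invertible by Corollary \ref{cor:dim} and tameness. Hence $Z\in\Gamma_X$ and $Z_0=\one$. The same holds for $Y_0$, and Proposition \ref{prop:links} gives (1).

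The framed invariant of $L$ colored by $X_0\otimes X_0^*$ is the value of $\J_{X_0}$ on the antiparallel double of $L$, which has writhe zero and an even number of components. So (1) and Proposition \ref{prop:cat} give (2).

In the unitary case $\epsilon=1$. Take $I$ in a unitary pointed category with $\theta_I=\theta_Y/\theta_X$. Then $X_0\boxtimes I$ and $Y_0$ have the same framed link invariants, and Proposition \ref{prop:cat} gives (3).
\end{proof}

\section{Knot polynomial identities for $\cD_{18}$ and $\cD_{10}$}\label{sec:new}

Both theorems of this section follow from one recognition lemma.

\begin{thm}[Identities for $n=9$]\label{thm:18}
There are ribbon equivalences
\[
\cC(F_4,e^{3\pi i/17})\cong\tfrac12\cD_{18}\cong\cC(E_8,e^{-\pi i/34}),
\]
under which the representations $\mathbf{26}$ and $\mathbf{248}$ correspond to $P$ or $Q$. Hence for every knot $K$,
\[
\J_{\fsl_2,(16)}(K)\big|_{e^{\pi i/34}}=2\,\J_{F_4,\mathbf{26}}(K)\big|_{e^{3\pi i/17}}=2\,\J_{E_8,\mathbf{248}}(K)\big|_{e^{-\pi i/34}}.
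\]
\end{thm}

In particular the $F_4$ category, which Rowell showed to be pseudo-unitary, is equivalent to a unitary one.

\begin{thm}[An identity for $n=5$]\label{thm:10}
There is a ribbon equivalence $\cA(\fsl_3,e^{-\pi i/9})^{\red}\cong\frac12\cD_{10}$, and for every knot $K$,
\[
3\,\J_{\fsl_2,(8)}(K)\big|_{e^{\pi i/18}}=2\,\J_{\fsl_3,(2,2)}(K)\big|_{e^{-\pi i/9}}.
\]
\end{thm}

The strategy of looking for $\f2$ comes from \cite[\S3.5]{MPS}, and the trivalent calculation below follows \cite{MPS2}.

\begin{lem}\label{lem:rec}
Let $n\ge4$ and $\zeta=e^{\pi i/(4n-2)}$. Let $\cC$ be a ribbon fusion category with $n+1$ simple objects, all of positive dimension. Suppose $W$ is a symmetrically self-dual simple object of dimension $d=\zeta^2+1+\zeta^{-2}$, and $W\otimes W\cong\one\oplus W\oplus B$ with $B$ simple. Then $\cC$ or its mirror image is ribbon equivalent to $\frac12\cD_{2n}$, with $W$ corresponding to $\f2$.
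\end{lem}
\begin{proof}
The three summands have different dimensions. Let $c$ be the braiding on $W\otimes W$ and $\beta$ its eigenvalue on $W$. Then $\beta^2=\theta_W^{-1}$, which is also the eigenvalue on $\one$. Both braid generators act on the line $\Hom(\one,W^{\otimes3})$ by $\beta$, so rotation acts by $\theta_W\beta^2=1$. This gives a rotationally invariant trivalent vertex, which we scale so that a bigon equals a strand.

Let $\sE$ be the cup-cap, $\sI$ the projection onto $W\subset W\otimes W$, and $\sH$ the rotation of $\sI$ by a quarter turn. As $1,\sE,\sI$ form a basis of $\End(W\otimes W)$, the four diagrams satisfy exactly one linear relation. It is an eigenvector for rotation, so it reads
\[
\sH+\epsilon\sI=x(1+\epsilon\sE),\qquad\epsilon=\pm1.
\]
Composing with a cap gives $x(1+\epsilon d)=1$. If $\epsilon=1$ then $\sH^2=x^2+x^2(2+d)\sE+(1-2x)\sI$. The diagram $\sH^2$ is a square, so it equals its rotation, and therefore $(1-2x)(\sI-\sH)=x(1-\sE)$. This is a second relation, which is impossible. So $\epsilon=-1$ and
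\[
\sI-\sH=\frac{1-\sE}{d-1}.
\]
Together with the values of the circle, tadpole and bigon, this relation presents the full subcategory of Temperley--Lieb on the tensor powers of $\f2$ \cite{FK,MPS2}. We obtain a pivotal functor $\Phi$ from the even tilting modules of $U_\zeta(\fsl_2)$ to $\cC$. A negligible map of tilting modules factors through a sum of objects of dimension zero, and $\Phi$ kills these because dimensions in $\cC$ are positive. So $\Phi$ is defined on $\cA(\fsl_2,\zeta)$.

Rotation negates $c-c^{-1}$, so $c-c^{-1}=z(1-\sE)$, where $z=\beta-\beta^{-1}$. If $z=0$ then $\langle W\rangle$ is symmetric and $d$ is an integer, which is false. Evaluating on $\one$ now gives $\beta+\beta^{-1}=1-d$. After taking the mirror image if necessary, $\beta=-\zeta^{-2}$. The eigenvalue of $c$ on $B$ is $\beta$ or $-\beta^{-1}$. In the first case $c$ lies in the span of $1$ and $\sE$, so $c=\beta+\beta^{-1}\sE$ by rotation. Then $\beta+d/\beta=\beta^2$, contradicting $d>2$. So the eigenvalues of $c$ are $\zeta^{-4},-\zeta^{-2},\zeta^2$. These are the eigenvalues for $V_2\otimes V_2$, and $\Phi$ is a ribbon functor.

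If $\Phi(V_{2j})$ contains $\one$, then a meridian colored $V_2$ acts on $V_{2j}$ by $d$. This forces $2j\in\{0,4n-4\}$. The functor $\Phi$ is not fully faithful, because its source has $2n-1>n+1$ simple objects. So $\Phi(V_{4n-4})\cong\one$, and $\Phi$ factors through $\frac12\cD_{2n}$. The resulting functor is fully faithful by \eqref{eq:deeq}, and is an equivalence by counting simple objects.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:18}]
Both categories have positive dimensions, by \cite[\S3.3]{Row} and (Q1). By \cite[Appendix]{Row}, each has ten simple objects $X_0,\dots,X_9$, with $X_1=\mathbf{26}$ or $\mathbf{248}$, and $X_1\otimes X_i$ is the sum of the $X_j$ listed here.
\[
\begin{array}{c|l|c@{\qquad}c|l|c}
i&j&&i&j&\\ \hline
0&1&\f0&5&1,2,5,7,8&\f8\\
1&0,1,2,4,5&P&6&7,9&\f2\\
2&1,2,3,4,5,7,8&\f{12}&7&2,3,4,5,6,7,8,9&\f{14}\\
3&2,7,8,9&\f6&8&2,3,5,7,8,9&\f{10}\\
4&1,2,7&\f4&9&3,6,7,8&Q
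\end{array}
\]
With the labels we have added, this is the rule for tensoring with $P$ in $\frac12\cD_{18}$. That rule consists of \eqref{eq:PP}, of $P\otimes Q\cong\f2\oplus\f6\oplus\f{10}\oplus\f{14}$, and of
\[
P\otimes\f{2j}\cong\f{16-2j}\oplus\f{18-2j}\oplus\dots\oplus\f{14}\oplus
\begin{cases}P&j\text{ even,}\\Q&j\text{ odd.}\end{cases}
\]
The graph is connected, so by Perron--Frobenius each $X_i$ has the dimension of its label. To three decimals, the nontrivial dimensions are $2.966$, $4.831$, $5.419$, $5.419$, $6.531$, and four numbers larger than $8$.

Let $W=X_6$. It is the only object of its dimension, so it is self-dual. The only way to write $d_W^2-1\approx7.797$ as a sum of nontrivial dimensions is $d_{X_6}+d_{X_4}$. So $W\otimes W\cong\one\oplus W\oplus X_4$, and Lemma \ref{lem:rec} applies.

By its dimension, $X_1$ corresponds to $P$ or $Q$. Its twist is $q^{24}$ for $F_4$ and $q^{60}$ for $E_8$. At the stated values of $q$ both equal $e^{4\pi i/17}=\theta_P$. This is not real, so no mirror image is needed. The knot identities follow because $V_{16}$ maps to $P\oplus Q$.
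\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:10}]
Here $\cA$ has ten simple objects, and we deequivariantize by $\Gamma=\{V_{(0,0)},V_{(6,0)},V_{(0,6)}\}$. There are three free orbits, represented by $V_{(0,0)}$, $V_{(3,0)}$ and $V_{(1,1)}$, of dimensions about $1$, $4.411$ and $5.411$. The fixed object $V_{(2,2)}$ splits into three objects of dimension $1+2\cos\frac\pi9\approx2.879$, which $\widehat\Gamma$ permutes cyclically.

The diagram automorphism inverts $\Gamma$, so it acts on these three objects as a transposition. Let $W$ be the one it fixes. Then $W^*$ is also fixed, so $W$ is self-dual, and it inherits a symmetric form from $V_{(2,2)}$. Dimensions force $W\otimes W\cong\one\oplus W'\oplus\Pi V_{(3,0)}$, with $W'$ one of the three objects. It too is fixed, so $W'=W$, and Lemma \ref{lem:rec} applies. No mirror image is needed, since $\theta_W=q^{16}=e^{2\pi i/9}=\theta_{\f2}$. Finally $V_{(2,2)}$ maps to $\f2\oplus P\oplus Q$ and $V_8$ maps to $P\oplus Q$, which gives the identity.
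\end{proof}

\section{The classification of coincidences}\label{sec:list}

\subsection{Identities and subcategories}
In this subsection $\cC(\g,q)$ is Galois-unitary, $\cA=\cA(\g,q)$, and $\cR=\cA^{\red}$. Call $\cA$ \emph{almost simple} if it has an object of irrational dimension, its invertible objects are transparent, and its proper fusion subcategories are pointed.

\begin{lem}\label{lem:field}
If $X=V_\lambda$ occurs in an identity of order $r$, then $\Q(d_X^2)=\K_r$. If also every proper fusion subcategory of $\cA$ is pointed, then $\cA$ is almost simple.
\end{lem}
\begin{proof}
The $\fsl_2$ object $Y=V_m$ has $d_Y^2\in\K_r$ and $V_2\subset Y\otimes Y$. So $\Q(d_Y^2)=\K_r$ by \eqref{eq:field}, and Corollary \ref{cor:dim} gives the first claim. In particular $\langle X\otimes X^*\rangle$ is not pointed, so under the extra hypothesis it is $\cA$. An invertible object has reciprocal scalar double braidings with $X$ and $X^*$, and so is transparent in $\cA$.
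\end{proof}

Suppose $\cA$ is almost simple. By \eqref{eq:field}, its simple objects of integer dimension are invertible. Thus every $V_\lambda$ is tame, and $\cR=\cA/\!/\Gamma$, where $\Gamma$ is the group of invertible objects of $\cA$ with twist $1$. The only simple objects of integer dimension in $\cR$ are $\one$ and possibly one transparent invertible object $\psi$ of twist $-1$. So every fusion subcategory of $\cR$ is reduced.

\begin{prop}\label{prop:sub}
Let $\cA$ be almost simple and $r\ne10$. Then $(\g,q)$ has an identity of order $r$ if and only if $\cR$ contains a Galois conjugate of $\cS_r$. It has an identity of order $10$ if and only if it has one of order $5$.
\end{prop}
\begin{proof}
Every simple object of $\cR$ is a summand of some $\Pi V_\lambda$. So a conjugate of $\cS_r$ in $\cR$ gives an identity of order $r$, in fact one for each even color. A conjugate of $\cS_5$ also gives one of order $10$, through $\langle P\rangle\subset\cS_{10}$.

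Conversely, suppose $\hJ_X=\hJ_Y$ with $X=V_\lambda$ and $Y=V_m$. Both are tame, and $\Gamma_X\subset\Gamma$, so $X_0\otimes X_0^*$ has an image in $\cR$. By Theorem \ref{thm:converse}(2) and Proposition \ref{prop:cat}, this image generates a subcategory equivalent to $\cM(Y)$. For $r\ne10$, $\cM(Y)$ is a conjugate of $\cS_r$, by \eqref{eq:gen}. For $r=10$ it contains a conjugate of $\cS_5$.
\end{proof}

For related factorizations of deequivariantized quantum group categories, see \cite{Sch}.

\begin{lem}\label{lem:prod}
Let $\cA$ be almost simple, and let $\cR$ contain a Galois conjugate of $\cS_r$, with $r\ne10$. Let $\cS^1,\dots,\cS^t$ be its distinct translates under $\widehat\Gamma$. They centralize one another, and every simple object of $\cR$ has the form $W_1\otimes\dots\otimes W_t$ with $W_i\in\cS^i$ simple. Unless $4\mid r$, we have $\cR=\cS^1\boxtimes\dots\boxtimes\cS^t$. Moreover $\cR$ determines $r$.
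\end{lem}
\begin{proof}
Each $\cS^i$ is modular, or has $\psi$ as its only nontrivial transparent simple object. So $\cR$ is the product of $\cS^i$ and its centralizer, taken over $\langle\psi\rangle$ in the second case \cite{Mu2}, \cite[\S4]{DNO}. Since $\psi$ changes twists by a sign, it fixes no simple object. In either case, then, the simple objects of $\cR$ are the products $a\otimes b$ of a simple $a\in\cS^i$ and a simple $b$ centralizing $\cS^i$.

If $a\otimes b\in\cS^j$ with $j\ne i$, then $a\otimes a^*\in\cS^j$. By \eqref{eq:gen}, $a$ is invertible and hence transparent. So $\cS^j$ centralizes $\cS^i$. The translates generate a $\widehat\Gamma$-stable subcategory. Its preimage in $\cA$ is not pointed, and so is all of $\cA$. This proves all but the last claim.

A conjugate of $\cS_{r'}$ in $\cR$, with $r'\ne10$, contains a product $W_1\otimes\dots\otimes W_t$ with some $W_i$ noninvertible. By \eqref{eq:gen} it contains $\cS^i$, and then equals it. So $\K_r=\K_{r'}$. If $r<r'$, this means that $r$ is odd and $r'=2r$. But then the numbers of simple objects, $(r-1)/2$ and $(r+3)/2$, differ.
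\end{proof}

Write $e(W)=\dim\End(W\otimes W)$, and put $b(e)=\max\bigl(e,\,1/(2\sin\frac{\pi}{8e-6})\bigr)$. Thus
\[
b(3)=3,\quad b(4)<4.15,\quad b(5)<5.42,\quad b(6)<6.70,\quad b(7)<7.97.
\]

\begin{lem}\label{lem:bound}
In the situation of Lemma \ref{lem:prod}, suppose $\cR$ is unitary. If $W\in\cR$ is simple and self-dual, and $e(W)\le e$ with $3\le e\le7$, then $d_W\le b(e)$.
\end{lem}
\begin{proof}
Write $W=W_1\otimes\dots\otimes W_t$, so that $e(W)\ge\prod e(W_i)$. If $W_i$ is the image of $V_m$ or $V_{r-2-m}$ with $2m\le r-2$, then $d_{W_i}\le m+1\le e(W_i)$. So $d_W\le e$ unless some $W_i$ is $P$ or $Q$. In that case $r=4n-2$ with $n\ge5$ odd, and every nontrivial factor has $e(W_j)\ge3$. There is thus only one nontrivial factor. By \eqref{eq:PP} we have $(n+1)/2\le e$, so $r\le8e-6$ and $d_W=d_P\le b(e)$.
\end{proof}

\subsection{Constructing the identities}

\begin{prop}\label{prop:exist}
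Each entry of Table \ref{tab} has an identity of the order shown.
\end{prop}
\begin{proof}
The case of $\fsl_2$ is trivial. Theorems \ref{thm:18} and \ref{thm:10} cover $r=34$ and $(\fsl_3,6)$, and \cite[\S3.3]{MPS} covers $r=26$.

For $(\fso_N,3)$ put $w=e^{\pi i/(N+1)}$. The vector representation gives the Dubrovnik polynomial at $(a,z)=(w^{N-1},w-w^{-1})=(-w^{-2},w-w^{-1})$. This polynomial is unchanged when $a$ and $z$ both change sign. So we obtain its value at $(\zeta^4,\zeta^2-\zeta^{-2})$ with $\zeta^2=w^{-1}$, which is $\J_{\fsl_2,(2)}$ with $r=2N+2$.

For $(\fso_N,4)$, level-rank duality \cite[\S4.3]{MPS} identifies a deequivariantization of the vector representations with one for $\fso_4=\fsl_2\oplus\fsl_2$ at $\ell=N+2$. The object $V_2\boxtimes V_0$ gives an identity of order $N+2$.

The remaining classical entries at integer level now follow from (Q4), Proposition \ref{prop:sub}, $\fso_5=\fsp_4$ and $\fso_6=\fsl_4$.

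All other entries have an odd value of $r$. Suppose $W$ is a symmetrically self-dual simple object of Frobenius--Perron dimension $2\cos\frac\pi r$. Its bipartite fusion graph is a Dynkin diagram with odd Coxeter number $r$, hence is $A_{r-1}$. So $W\otimes W$ has two summands, and $\J_W$ is a specialization of the Jones polynomial \cite[\S3.1]{MPS}. The quantum integers $[1],\dots,[r-1]$ are dimensions of simple objects and $[r]=0$, so the identity has order $r$. Such a $W$ is supplied by
\begin{itemize}
\item the nontrivial simple object, for $(G_2,1)$ and $(F_4,1)$;
\item the adjoint representation, for $G_2$, $F_4$, $E_6$ and $E_7$ at level $2$, by the Weyl dimension formula;
\item the isomorphism of fusion rings with $(F_4,2)$, for $(E_8,3)$ \cite{Ga};
\item a self-dual summand of $\Pi V_{\omega_4}$, for $(E_6,3)$, where $V_{\omega_4}$ has dimension $6\cos\frac\pi5$ and is fixed by $\Gamma=\mathbb Z/3$;
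\item the fusion rules recalled in \S\ref{sec:frac}, at fractional level.
\end{itemize}
An identity of order $5$ gives one of order $10$ by the $n=3$ identity of \cite{MPS}.
\end{proof}

\subsection{Excluding the other integer levels}

\begin{prop}\label{prop:exclude}
If $(\g,q)$ has integer level $k$ and has an identity, then $(\g,k)$ occurs in Table \ref{tab}.
\end{prop}
\begin{proof}
Take $q=e^{\pi i/\ell}$ and write $[x]=\sin(\pi x/\ell)/\sin(\pi/\ell)$. Since $(E_7,2)$ is in the table, (Q3) and Lemma \ref{lem:field} let us assume that $\cA$ is almost simple. This disposes of level $1$ in the simply laced types, of levels $1$ and $2$ for $\fso_N$, and of $(E_8,2)$. By Proposition \ref{prop:sub}, Lemma \ref{lem:prod} applies for some $r\ne10$.

Let $U$ be the representation whose highest weight is the highest short root. Let $e$ be the dimension of $\End_\g(U\otimes U)$ for the classical Lie algebra, so that $e(U)\le e$. For $j$ as in (Q2), every weight of $U$ pairs with $\omega_j^\vee$ to at most $1$. So $V_{k\omega_j}$ can occur in $U^{\otimes p}$ only if $k\langle\omega_j,\omega_j^\vee\rangle\le p$. Say that $(\g,k)$ is \emph{generic} if $k\langle\omega_j,\omega_j^\vee\rangle>4$ whenever $V_{k\omega_j}\in\cA$. Then \eqref{eq:deeq} gives
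\[
\Hom(\one,\Pi U^{\otimes p})=\Hom(\one,U^{\otimes p})\qquad(p\le4).
\]
In the generic case $\Pi U$ is thus simple, and if $e\le7$, Lemma \ref{lem:bound} gives
\begin{equation}\label{eq:test}
d_U\le b(e).
\end{equation}
The values of $\langle\omega_j,\omega_j^\vee\rangle$ are $j(N-j)/N$ for $\fsl_N$, $s/2$ for $\fsp_{2s}$, at least $1$ for $\fso_N$ with $N\ne6$, $4/3$ for $E_6$, and $3/2$ for $E_7$. Note also that $d_U$ is nondecreasing in $k$, because each factor in the Weyl dimension formula is.

\smallskip\noindent\textbf{Exceptional types.}
Each of the following pairs is generic and violates \eqref{eq:test}, and hence so do all higher levels.
\[
\begin{array}{c|c|c|c|c|c}
\g&e&d_U&k&\ell&\text{value}\\ \hline
G_2&4&[2][7][12]/([4][6])&4&24&4.44\dots\\
F_4&5&[3][8][13][18]/([4][6][9])&3&24&5.44\dots\\
E_6&5&[8][9][13]/([3][4])&4&16&7.10\dots\\
E_7&5&[12][14][19]/([4][6])&4&22&6.43\dots\\
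E_8&5&[20][24][31]/([6][10])&5&35&7.95\dots
\end{array}
\]
The only remaining pairs not in Table \ref{tab} are $(G_2,3)$ and $(E_7,3)$. Both have $\ell=21$ and $d_U=(3+\sqrt{21})/2$. As $U$ generates $\cA$, \eqref{eq:field} gives $\K_r\subset\Q(\sqrt{21})$. But the only quadratic fields $\K_r$ are $\Q(\sqrt2)$, $\Q(\sqrt3)$ and $\Q(\sqrt5)$.

\smallskip\noindent\textbf{Orthogonal types, $N\ne6$.}
Levels $3$ and $4$ are in the table, so let $k\ge5$, which is generic. For odd $N$ we have $e=3$. With $\kappa=N+k-2\ge8$ we have $4\le N-1\le\kappa-4$, and so
\[
d_U=1+\frac{\sin((N-1)\pi/\kappa)}{\sin(\pi/\kappa)}\ge1+\frac{\sin(4\pi/\kappa)}{\sin(\pi/\kappa)}>3.6.
\]
For even $N\ge8$ we have $e\le7$ and $\ell=N+k-2\ge11$, and
\[
d_U=[N-1]\Bigl(1+\frac{[N-2]}{[2]}\Bigr)\ge[4]\Bigl(1+\frac{[5]}2\Bigr)>8.8.
\]
Both contradict \eqref{eq:test}.

\smallskip\noindent\textbf{Symplectic types.}
The table is closed under (Q4), so for $\fsp_{2s}$ we may assume $k\ge s$. As $\fsp_2=\fsl_2$ and $\fsp_4=\fso_5$, we may also assume $s\ge3$. The pair is then generic, and
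\[
d_U=\frac{[s-1][2s+1][2s+2]}{[2][s+1]}.
\]
It suffices to contradict \eqref{eq:test} at $k=s$, where $\ell=4s+2$. For $s=3$ we have $e=5$ and $d_U>5.6$. For $s\ge4$ we have $e=6$ and
\[
d_U\ge[2s+1]\cdot2\cos\frac{(s+1)\pi}{4s+2}\ge\frac{2\cos(5\pi/18)}{\sin(\pi/18)}>7.4.
\]

\smallskip\noindent\textbf{Type $A$.}
For $\fsl_2$ the almost simple cases are all in the table. By (Q4) we may thus assume $k\ge N\ge3$. If $V$ is the vector representation then $V\otimes V^*\cong\one\oplus U$, so $d_U=[N]^2-1$.

Since $V_{k\omega_j}\in\cA$ exactly when $N\mid jk$, the nongeneric pairs $(N,k)$ are $(3,3)$, $(3,6)$, $(4,4)$ and $(5,5)$. For the first, $\cA$ has integer dimensions. The next two are in the table. For the last, $d_U=5+2\sqrt5$, so $r=5$, and every simple object of $\cR$ has dimension a power of the golden ratio. But $\Pi U$ is simple, by the weight inequality with $p=2$, and $5+2\sqrt5$ is not a unit.

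In the generic case $W=\Pi U$ has $e(W)\le9$. Since $V\otimes U$ has three simple summands, $\dim\Hom(\one,W^{\otimes3})=2$. If $r$ is odd this is impossible, as $\cR$ is multiplicity free.

Suppose $4\mid r$. Each noninvertible factor of $W$ has $e(W_i)\ge3$, so there are at most two. There are at least two, as $\cS_r$ is multiplicity free. So $W=a\otimes b$ with $a$ and $b$ in different translates, and
\[
\dim\Hom(\one,W^{\otimes p})=\sum_{x\in\{\one,\psi\}}\dim\Hom(x,a^{\otimes p})\,\dim\Hom(x,b^{\otimes p}).
\]
For $p=3$ all four multiplicities must equal $1$. So $a\otimes a$ contains both $a$ and $\psi\otimes a$, and hence $\psi\subset a^{\otimes4}$. The same holds for $b$. Taking $p=4$ gives $e(W)\ge10$, a contradiction.

Suppose finally that $r=4n-2$, with $n\ge4$. Then one factor $W_1$ has $\dim\Hom(\one,W_1^{\otimes3})=2$. By \eqref{eq:PP} it is some $\f{2j}$. Since $V_{2j}^{\otimes2}\cong V_0\oplus V_2\oplus\dots\oplus V_{4j}$, the multiplicity is $2$ exactly when $4n-4-2j\le4j$, that is, when $2n-2\le3j$. Then \eqref{eq:deeq} gives
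\[
e(W_1)=(2j+1)+(4j-2n+3)\ge3j+2.
\]
This forces $j=2$ and $n=4$, and the other factors are trivial. So $d_U=d_{\f4}<4.05$. But $d_U>4.8$ for $N=3$ and $k\ge5$, and $d_U>5.8$ for $k\ge N\ge4$. Only $(\fsl_3,4)$ remains, and it is in the table.
\end{proof}

\subsection{Fractional levels and the end of the proof}\label{sec:frac}
Rowell \cite[\S\S3.2--3.4]{Row} proved that at fractional level no choice of $q$ is pseudo-unitary for $G_2$ with $\ell\ge16$, for $F_4$ with $\ell\ge19$, or for $\fso_{2s+1}$ and $\fsp_{2s}$ with $s\ge2$ and $\ell\ge2s+5$. The remaining categories are as follows.
\begin{enumerate}
\item[(a)] $G_2$ with $\ell=7,8$, $F_4$ with $\ell=13$, and $\fso_{2s+1}$ and $\fsp_{2s}$ with $\ell=2s+1$ are pointed.
\item[(b)] $G_2$ with $\ell=10$ and $F_4$ with $\ell=15$ have the fusion rules of $\cS_5\boxtimes\cS_5$ \cite{Row}.
\item[(c)] For $G_2$ with $\ell=11$, and for $\fso_{2s+1}$ and $\fsp_{2s}$ with $\ell=2s+3$, the category $\cA$ has the fusion rules of $\cS_\ell$. The first two cases are in \cite{Row}. The third is read off from the Pieri rule, since the alcove consists of the partitions $\emptyset$, $(3)$, $(1^j)$ and $(2,1^{j-1})$ with $1\le j\le s$.
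\item[(d)] $G_2$ with $\ell=13$ and $F_4$ with $\ell=17$ have the fusion rules of $\cS_{26}$ and $\cS_{34}$, by \cite[\S3.5]{MPS} and Theorem \ref{thm:18}.
\item[(e)] For $G_2$ with $\ell=14$, the formula in \cite[\S3.1]{Row} shows that the nine nontrivial simple objects have Frobenius--Perron dimensions about $3.49$, $4.49$, $4.49$, $5.60$, $5.60$, $9.10$, $10.10$, $10.10$ and $11.59$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Existence is Proposition \ref{prop:exist}. Conversely, suppose $X=V_\lambda$ occurs in an identity of order $r$. At integer level, Proposition \ref{prop:exclude} shows that the pair is somewhere in the table.

At fractional level, Galois-unitarity puts us in one of the cases (a)--(e). Lemma \ref{lem:field} excludes (a). In case (e), $X$ is tame and $\cM(X)=\langle X\otimes X^*\rangle$. By Theorem \ref{thm:converse} this contains a simple object with Frobenius--Perron dimension strictly between $1$ and $3$, and there is none. Cases (b), (c) and (d) are in the table.

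It remains to check that $r$ is the value listed. For $(E_7,2)$ and in case (b) we have $d_X^2\in\Q(\sqrt5)$, so $r\in\{5,10\}$ by Lemma \ref{lem:field}. For every other entry $\cA$ is almost simple, by the same lemma. Proposition \ref{prop:sub} and Lemma \ref{lem:prod} then show that the order of an identity is unique, up to exchanging $5$ and $10$. It is therefore the order found in Proposition \ref{prop:exist}.
\end{proof}

\end{document}
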